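\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[The Sperner Property for Unlabelled Connected Graphs]
{The Sperner Property for Unlabelled Connected Graphs and Hamiltonian Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Order the isomorphism classes of connected graphs on $n$ vertices
by the subgraph relation.
We prove that, for all large $n$, the classes with
$\lceil\frac12\binom n2\rceil$ edges form a largest antichain.
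The same holds for Hamiltonian graphs, labelled or unlabelled.
This answers two questions of Smith and Tomon for large $n$.
Both results follow from a theorem on quotients of monotone graph properties
by arbitrary groups of vertex permutations.
\end{abstract}

\maketitle

\section{Introduction}
Put $N=\binom n2$, and identify a graph on $[n]=\{1,\dots,n\}$ with its set of edges.
A \emph{monotone property} $\cP$ consists of a family $\cP_n$ of graphs on $[n]$
for each $n$, closed under isomorphism and under adding edges.
For a subgroup $\Gamma$ of the symmetric group $\mathfrak S_n$,
we call the $\Gamma$-orbits of graphs \emph{classes}, and order $\cP_n/\Gamma$ by
\[[H]\le[G]\iff gH\subset G\ \text{ for some }g\in\Gamma.\]
The trivial group gives labelled graphs, and $\mathfrak S_n$ gives unlabelled graphs.
Let $L_m\subset\cP_n/\Gamma$ be the set of classes with $m$ edges.
The poset is called \emph{Sperner} if one of the levels $L_m$ is an antichain of maximum size.
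For example, the unlabelled connected graphs on five vertices form levels
$L_4,\dots,L_{10}$ of sizes $3,5,5,4,2,1,1$.

An edge $e$ of $G\in\cP_n$ is \emph{essential} if $G-e\notin\cP_n$.
Let $b(G)$ be the number of essential edges,
and let $\bG$ be a uniformly random graph on $[n]$.
Our theorem has three hypotheses, each required for all large $n$.
\begin{itemize}
\item[(P1)] For some constant $C_0$, every $G\in\cP_n$ contains a graph $T\in\cP_n$
with at most $C_0n$ edges in which any two vertices have at most $C_0$ common neighbours.
\item[(P2)] For some $c>0$, we have $\Pr(\bG\notin\cP_n)\le2^{-cn}$.
\item[(P3)] For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that
\[\Pr\bigl(\bG\in\cP_n,\ b(\bG)\ge\varepsilon n\bigr)\le2^{-c_\varepsilon n^2}.\]
\end{itemize}

\begin{thm}\label{thm:main}
Let $\cP$ be a monotone property satisfying \textup{(P1)--(P3)}.
There is $n_0$ such that the following holds for all $n\ge n_0$ and all subgroups
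$\Gamma\subset\mathfrak S_n$.
With $h=\lceil N/2\rceil$, there are injections
\[L_0\to L_1\to\dots\to L_h\leftarrow\dots\leftarrow L_{N-1}\leftarrow L_N\]
sending each class to a class comparable with it.
In particular, $L_h$ is an antichain of maximum size in $\cP_n/\Gamma$,
and the sequence $|L_m|$ is unimodal.
\end{thm}

Here are the two applications.

\begin{cor}\label{cor:conn}
For all large $n$, the poset of unlabelled connected graphs on $n$ vertices is Sperner.
\end{cor}
\begin{proof}
A spanning tree gives (P1), and the bound $\sum_{1\le j\le n/2}\binom nj2^{-j(n-j)}$
for the probability of being disconnected gives (P2).
The essential edges are the bridges.
If there are $b\ge\varepsilon n$ of them, delete them all, and let $W$ be the union
of the $\lfloor b/2\rfloor$ smallest of the resulting $b+1$ components.
Then $\varepsilon n/3\le|W|\le n/2$.
At least $\varepsilon n^2/6$ pairs join $W$ to its complement, and fewer than $n$ of them are edges.
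There are $2^{O(n\log n)}$ choices for $W$ and these edges, so (P3) follows.
\end{proof}

\begin{cor}\label{cor:ham}
Fix $\Delta\ge1$. For each $n$, choose a nonempty family of graphs on $[n]$
of maximum degree at most $\Delta$, and let $\cP_n$ consist of the graphs
containing a copy of one of them.
Then the conclusion of Theorem \ref{thm:main} holds.
In particular, for all large $n$, the posets of labelled and of unlabelled
Hamiltonian graphs on $n$ vertices are Sperner.
\end{cor}
\begin{proof}
Condition (P1) holds with $C_0=\Delta$.

For (P2) we use the embedding method of Alon and F\"uredi \cite{AF}.
Let $T$ be in the chosen family.
By the Hajnal--Szemer\'edi theorem \cite{HS}, a graph of maximum degree at most $k$
has a proper colouring with $k+1$ colour classes whose sizes differ by at most one.
Applied to the square of $T$, this splits $[n]$ into nearly equal sets $V_0,\dots,V_{\Delta^2}$,
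each consisting of vertices at mutual distance at least $3$ in $T$.
We embed $T$ in $\bG$ by choosing a permutation of each $V_i$ in turn.
A vertex $x\in V_i$ may be sent to $y\in V_i$ if $y$ is adjacent to the images
of all previously embedded neighbours of $x$.
These events have probability at least $2^{-\Delta}$, and they depend on disjoint sets of pairs
not examined before.
By Hall's theorem, a step with $|V_i|=q$ fails with probability at most
\[\sum_{a=1}^q\binom qa\binom q{a-1}(1-2^{-\Delta})^{a(q+1-a)},\]
which is exponentially small in $n$.

For (P3), suppose $b(G)\ge\varepsilon n$, and let $T\subset G$ be a copy of a graph in the family.
All essential edges lie in $T$.
We can therefore choose greedily a set $W$ of at least $2\varepsilon n/(\Delta^3+\Delta)$
endpoints of essential edges, at mutual distance at least $3$ in $T$.
For distinct $u,v\in W$, some pair joining $u$ to a $T$-neighbour of $v$,
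or $v$ to a $T$-neighbour of $u$, is missing from $G$.
Otherwise, exchanging $u$ and $v$ would give a copy of $T$ in $G$ that avoids an essential edge.
These sets of pairs are disjoint for different $\{u,v\}$.
Hence a given $(T,W)$ occurs in $\bG$ with probability at most $(1-4^{-\Delta})^{\binom{|W|}2}$.
There are only $2^{O(n\log n)}$ choices of $(T,W)$, and (P3) follows.
\end{proof}

The proof of Theorem \ref{thm:main} starts from a minimal family $\cA\subset L_m$
violating Hall's condition.
We show that $\cA$ is fairly large, and introduce a set $\Omega$
which projects both to $\cA$ and to its shadow in $L_{m-1}$ (\S2).
Counting on $\Omega$, with the help of approximate automorphisms,
restricts the symmetries of a typical member of $\cA$ (\S3).
It then follows that $\cA$ is too large to violate Hall's condition (\S4).

The poset of all unlabelled graphs on $n$ vertices is Sperner, as is every quotient
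of a Boolean lattice by a permutation group \cite{PR,S}.
Smith and Tomon \cite{ST} proved that the poset of \emph{labelled} connected graphs
is Sperner for large $n$.
They asked whether the same is true of unlabelled connected graphs and of Hamiltonian graphs,
and more generally which monotone properties give Sperner posets.
The linear algebra of \cite{PR,S} supplies the upward injections,
but a downward injection for all graphs need not preserve $\cP$.
Counting arguments for labelled graphs do not pass directly to the quotient either,
because the classes have different sizes. Most of our work concerns this second difficulty.

Like the theorem of \cite{ST}, our results are restricted to large $n$.
We have not computed $n_0$, and the two questions remain open for smaller $n$.

\section{Reduction to a critical family}
From now on $n$ is large. All asymptotic estimates depend only on $\cP$.
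For a graph $G$, let $\Gamma_G$ be its stabilizer in $\Gamma$.
A vertex is \emph{fixed} if every element of $\Gamma_G$ fixes it, and \emph{moved} otherwise.
We write $s(G)$ for the number of moved vertices.
The graph $T$ in (P1) contains all essential edges of $G$, so $b(G)\le C_0n$.

The injections in Theorem \ref{thm:main} partition the poset into $|L_h|$ chains,
so it is enough to construct them.
For a real function $f$ on the graphs with $m$ edges, put
\[Df(H)=\sum_{e\notin H}f(H+e),\qquad Uf(G)=\sum_{e\in G}f(G-e).\]
Norms and inner products refer to counting measure.
Expanding the squares gives
\begin{equation}\label{eq:DU}
\|Df\|^2-\|Uf\|^2=(2m-N)\|f\|^2.
\end{equation}
Thus $U$ is injective for $m<N/2$.
It sends $\Gamma$-invariant functions supported on a family of classes in $L_m$
to invariant functions supported on the classes above them, all of which lie in $L_{m+1}$.
Comparing dimensions gives Hall's condition, and hence the upward injections.

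Suppose that, for some $m\ge N/2+1$, there is no injection $L_m\to L_{m-1}$ of the required kind.
By Hall's theorem there is a family $\cA\subset L_m$ whose shadow
\[\cB=\{[H]\in L_{m-1}\mid [H]\le[G]\text{ for some }[G]\in\cA\}\]
satisfies $|\cB|<|\cA|$.
Choose $\cA$ minimal under inclusion. The rest of the paper derives a contradiction.

After one class is removed from $\cA$, the remaining classes satisfy Hall's condition,
so they can be matched into $\cB$.
This matching must cover $\cB$. Its inverse is an injection
\begin{equation}\label{eq:M}
M\colon\cB\to\cA\quad\text{with}\quad[H]\le M([H]).
\end{equation}
Let $\tA$ and $\tB$ be the sets of graphs whose classes lie in $\cA$ and $\cB$.
The symbols $\PP$ and $\EE$ refer to a uniformly random \emph{class} in $\cA$.

\begin{prop}\label{prop:size}
We have $m\le(N+C_0n)/2$ and $|\cA|\ge2^{n^2/4-o(n^2)}$.
\end{prop}
\begin{proof}
Since $|\cB|<|\cA|$, there is a nonzero invariant function $f$ supported on $\tA$
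such that $Df$ vanishes on $\tB$.
Then $Df$ vanishes on every graph in $\cP_n$ with $m-1$ edges.
Choose $G_0$ with $f(G_0)\ne0$ and $T\subset G_0$ as in (P1), and put $t=|T|$.
The function $Y\mapsto f(T\cup Y)$, defined on the $(m-t)$-subsets of the $N-t$ pairs outside $T$,
is nonzero and is annihilated by the corresponding operator $D$.
The identity \eqref{eq:DU} for this smaller ground set gives $2(m-t)\le N-t$,
which is the first assertion.

The second follows by an argument of Frankl and Pach \cite{FP}.
If $Y\supset T$ and $|Y|<m$, then
\[(m-|Y|)\sum_{G\supset Y}f(G)=\sum_{H\supset Y}Df(H)=0.\]
By inclusion--exclusion, every $Y$ with $T\subset Y\subset G_0$ satisfies
\[\sum_{G\cap G_0=Y}f(G)=(-1)^{|G_0\setminus Y|}f(G_0)\ne0.\]
Hence $|\tA|\ge2^{m-t}$, and $|\cA|\ge2^{m-t}/n!$.
\end{proof}

Let $\Omega$ be the set of $\Gamma$-orbits of pairs $(G,e)$,
where $G\in\tA$ and $e$ is an inessential edge of $G$.
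It has two projections,
\[\cA\longleftarrow\Omega\longrightarrow\cB,\]
which send $(G,e)$ to $[G]$ and to $[G-e]$.
The fibre over $[G]\in\cA$ is the set of $\Gamma_G$-orbits of inessential edges of $G$.
The fibre over $[H]\in\cB$ is the set of $\Gamma_H$-orbits of non-edges $e$ with $H+e\in\tA$.

\section{Symmetries in the critical family}
Call a graph \emph{good} if it has a set $F$ of at least $0.7n$ fixed vertices
such that each moved vertex has fewer than $0.01n$ neighbours in $F$.
Otherwise call it \emph{bad}. The aim of this section is the following statement.

\begin{prop}\label{prop:good}
We have $\PP(G\text{ is bad})=o(1)$.
\end{prop}

We begin with two counting facts.
The first is a version of the classical estimate for graphs with symmetries \cite{ER}.

\begin{lem}\label{lem:count}
\textup{(i)} For every real $j\ge1$, at most $2^{N-jn/12}/|\Gamma|$ classes of graphs
satisfy $s(G)\ge j$.

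\textup{(ii)} At most $2^{O(n\log^2n)}$ partitions of the $N$ pairs
are orbit partitions of subgroups of $\mathfrak S_n$.
\end{lem}
\begin{proof}
(i) Suppose $s(G)=k\ge1$. A uniform element of $\Gamma_G$ displaces each moved vertex
with probability at least $1/2$, so some element displaces $i\ge k/2$ vertices.
Such a permutation displaces at least $i(n-2)/2$ pairs,
and therefore preserves at most $2^{N-i(n-2)/4}$ graphs.
Since $|\Gamma_G|\le n^k$, the number of classes with $s(G)=k$ is
\[\frac1{|\Gamma|}\sum_{s(G)=k}|\Gamma_G|
\le\frac{n^k}{|\Gamma|}\sum_{i\ge k/2}n^i2^{N-i(n-2)/4}
\le\frac{2^{N-kn/11}}{|\Gamma|}.\]
Now sum over $k\ge j$.

(ii) Let $K'\subset K$ be subgroups, and suppose that $K'$ has $x$ more orbits on pairs than $K$.
At least $x$ orbits of $K'$ occupy at most half of the $K$-orbit containing them.
A uniform $g\in K$ fails to preserve such an orbit with probability at least $1/2$.
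So some $g\in K$ fails to preserve at least $x/2$ orbits of $K'$,
and adjoining $g$ to $K'$ lowers the number of orbits by at least $x/4$.
Starting from the trivial group, we find $O(\log n)$ permutations
that generate a group with the same orbits as $K$.
\end{proof}

Changing one edge can alter $\Gamma_G$ drastically.
We therefore also use the probability measure on $\Gamma$ given by
\[\pi_G(g)=\frac{2^{-|G\triangle gG|}}{\sum_{g'\in\Gamma}2^{-|G\triangle g'G|}}.\]
The denominator is at least $1$, so $\pi_G(|G\triangle gG|\ge j)\le n!\,2^{-j}$. Hence
\begin{equation}\label{eq:defect}
\sum_{g\in\Gamma}\pi_G(g)\,|G\triangle gG|=O(n\log n).
\end{equation}
If $G$ and $H$ differ in one pair, each exponent changes by at most $2$, so
\begin{equation}\label{eq:stable}
\pi_H(g)\ge\pi_G(g)/16\quad(g\in\Gamma).
\end{equation}

For $i=0,1,2$, define
\[S_i(G)=\{v\in[n]\mid\pi_G(gv\ne v)\ge\tfrac12\cdot16^{-i}\},\qquad
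F_i(G)=[n]\setminus S_i(G).\]
These definitions commute with the action of $\Gamma$, and $F_2(G)\subset F_1(G)\subset F_0(G)$.
Suppose that $\gamma\in\Gamma_G$ and $\gamma v\ne v$.
Then $\pi_G(g\gamma)=\pi_G(g)$, and $g$ and $g\gamma$ cannot both fix $v$.
Thus all moved vertices lie in $S_0(G)$, and all vertices of $F_0(G)$ are fixed.
If $G$ and $H$ differ in one pair, then \eqref{eq:stable} gives
\begin{equation}\label{eq:nest}
S_i(G)\subset S_{i+1}(H),\qquad F_{i+1}(H)\subset F_i(G)\qquad(i=0,1).
\end{equation}

\begin{lem}\label{lem:X}
Let $X(G)$ be the number of $\Gamma_G$-orbits of edges of $G$ that meet $S_2(G)$.
Then $\EE X=O(n\log n)$.
\end{lem}
\begin{proof}
Put $\eta=\frac16\cdot16^{-2}$, and call an edge $e$ of $G$ \emph{marked}
if $\pi_G(ge\in G-e)\ge\eta$.
Let $e=uv$ be an edge with $u\in S_2(G)$.
If $gu\ne u$, then $ge\in G-e$, or $ge\notin G$, or $gu=v$.
So one of these three events has probability at least $\eta$.
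By \eqref{eq:defect}, the second has probability at least $\eta$ for only $O(n\log n)$ edges.
For each $u$, the third has probability at least $\eta$ for at most $1/\eta$ vertices $v$.
There are also only $O(n)$ essential edges.
Thus the fibre of $\Omega$ over $[G]\in\cA$ has at least $X(G)-O(n\log n)$ marked points.

If $e$ is marked and $H=G-e$, then $\pi_H(ge\in H)\ge\eta/16$ by \eqref{eq:stable}.
By \eqref{eq:defect},
\[\sum_{e\notin H}\pi_H(ge\in H)=\sum_g\pi_H(g)\,|H\setminus gH|=O(n\log n).\]
Thus every fibre over $\cB$ has $O(n\log n)$ marked points.
The lemma follows from $|\cB|<|\cA|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
We show that $F=F_2(G)$ has the required properties with probability $1-o(1)$.

\emph{The size of $F_2(G)$.}
By Lemma \ref{lem:X}, we have $\PP(X>n^{3/2})=o(1)$.
A graph with $X(G)\le n^{3/2}$ and $|F_2(G)|<0.7n$ is determined by
the set $F_2(G)$, the edges inside it, the partition of all pairs into $\Gamma_G$-orbits,
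and a list of at most $n^{3/2}$ of these orbits.
By Lemma \ref{lem:count}(ii), there are at most $2^{0.245n^2+o(n^2)}$ such graphs.
This is $o(|\cA|)$ by Proposition \ref{prop:size}.

\emph{The neighbours of moved vertices.}
Put $a=0.01n$, and call $G$ \emph{dense} if some moved vertex has at least $a$ neighbours in $F_2(G)$.
It remains to show that $\PP(G\text{ is dense})=o(1)$.

Let $Z(G)$ be the number of $\Gamma_G$-orbits of vertices in $S_2(G)$
that have at least $a-1$ neighbours in $F_0(G)$.
Such an orbit and one of its neighbours in $F_0(G)$ determine an orbit of edges counted by $X(G)$.
Each orbit of edges arises at most twice.
So $(a-1)Z(G)\le2X(G)$, and
\begin{equation}\label{eq:Z}
\EE Z=O(\log n).
\end{equation}

For $H\in\tB$, the \emph{trace} of a vertex is its set of neighbours in $F_1(H)$.
Call a vertex \emph{heavy} if it lies in $S_1(H)$ and its trace has size at least $a-1$.
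Let $\cT(H)$ be the set of traces of heavy vertices.
Suppose $G'=H+e'$.
By \eqref{eq:nest}, every heavy vertex of $H$ lies in an orbit counted by $Z(G')$,
and $\Gamma_{G'}$ fixes $F_1(H)$ pointwise.
Apart from the two ends of $e'$, heavy vertices with different traces
therefore lie in different $\Gamma_{G'}$-orbits.
Taking $G'$ from \eqref{eq:M}, we obtain
\begin{equation}\label{eq:T}
|\cT(H)|\le Z(M([H]))+2.
\end{equation}

Now choose a representative $G$ of each dense class in $\cA$.
Choose a moved vertex $u$ whose set $W$ of neighbours in $F_2(G)$ has size at least $a$,
and another vertex $v$ in the $\Gamma_G$-orbit of $u$.
For $w\in W$, the edges $uw$ and $vw$ lie in the same orbit.
If one is essential then both are, and by (P1) this happens for at most $C_0$ vertices $w$.
Discard these vertices.

For each remaining $w$, put $H=G-uw\in\tB$. By \eqref{eq:nest},
\[W\subset F_2(G)\subset F_1(H)\subset F_0(G),\qquad u,v\in S_1(H).\]
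So $u$ and $v$ are heavy in $H$, and the trace of $u$ is the trace of $v$ with $w$ removed.
Discard $w$ also if some heavy vertex $u'\ne u$ of $H$ has the same trace as $u$.
In that case $u'\ne w$, since $w\notin S_1(H)$.
Hence the set of $G$-neighbours of $u'$ in $F_2(G)$ is $W\setminus\{w\}$.
Different vertices $w$ thus lead to vertices $u'$ in different orbits counted by $Z(G)$,
and at most $Z(G)$ vertices are discarded in this step.

Select the points $(G,uw)\in\Omega$ for the surviving vertices $w$.
They are distinct, because $u$ is moved and each $w$ is fixed.
So at least $a-C_0-Z(G)$ points are selected over $[G]$.
A selected point over $[H]\in\cB$ is determined by a pair of sets $A$, $A\cup\{w\}$ in $\cT(H)$,
since $u$ is the only heavy vertex with trace $A$.
By the edge-isoperimetric inequality for the cube \cite{H},
a family of $k\ge1$ sets has at most $\frac12k\log_2k$ pairs that differ in one element.
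As $|\cT(H)|\le n$, at most $|\cT(H)|\log_2n$ points are selected over $[H]$.
Using \eqref{eq:Z}, \eqref{eq:T} and the injectivity of $M$, we conclude that
\[(a-C_0)\,\PP(G\text{ is dense})\le\EE Z+(\EE Z+2)\log_2n=O(\log^2n).\qedhere\]
\end{proof}

\section{Comparison of $m$ and $m-1$}
Define $\rho\ge0$ by $|\tA|=2^{N-\rho}$, so that
\begin{equation}\label{eq:rho}
|\cA|\ge2^{N-\rho}/|\Gamma|.
\end{equation}
The contradiction will come from the following estimate.

\begin{prop}\label{prop:rho}
We have $\rho=o(n)$.
\end{prop}
\begin{proof}
Call an edge of $G\in\tA$ \emph{free} if it is inessential and both its ends are fixed.
Let $d=d(G)$ be the number of free edges, and write $s=s(G)$ and $b=b(G)$.
If $e$ is free, then $\Gamma_G\subset\Gamma_{G-e}$. We use this inclusion twice.

\emph{A bound for $\EE s$.}
Let $q=q(G)$ be one more than the number of $\Gamma_G$-orbits of non-edges of $G$.
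If $e$ is free, the fibre of $\Omega$ over $[G-e]$ has at most $q$ points.
Give each point of $\Omega$ the reciprocal of the size of its fibre over $\cB$ as its weight.
The total weight is $|\cB|$, and the points over $[G]\in\cA$ have total weight at least $d/q$.
Therefore
\begin{equation}\label{eq:LYM}
\EE(d/q)\le1.
\end{equation}

We always have $d\ge m-b-sn$ and $q\le N-m+1\le m$, so
\[\frac dq\ge1-\frac{b+sn}m.\]
If $G$ is good, each moved vertex has degree at most $0.31n$,
and has at least $0.69n$ non-neighbours among the fixed vertices.
A pair joining a moved vertex to a fixed vertex lies in an orbit of size at least $2$.
Hence $d\ge m-b-0.31sn$ and $q\le m-0.345sn$.
Moreover $s\le0.3n$, so $0.345sn\le m/2$. Thus a good graph satisfies
\[\frac dq\ge1+\frac{0.035sn-b}{m-0.345sn}\ge1+\frac{0.035sn-2b}m.\]
Substituting these two bounds in \eqref{eq:LYM} gives
\begin{equation}\label{eq:s}
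\EE s\le30\,\EE(s\,\mathbf 1_{\mathrm{bad}})+60\,\EE b/n.
\end{equation}

\emph{A bound for $\rho$.}
Let $f(G)=|\Gamma_G|^{1/2}$ on $\tA$ and $f'(H)=|\Gamma_H|^{1/2}$ on $\tB$,
and extend both functions by zero.
Then $\|f'\|^2=|\Gamma||\cB|\le|\Gamma||\cA|=\|f\|^2$.
Keeping only the free edges, we find
\[\langle Df,f'\rangle\ge\sum_{G\in\tA}|\Gamma_G|\,d(G)=\|f\|^2\,\EE d,\]
and so $\|Df\|\ge\|f\|\,\EE d$.
Let $Q(f)$ be the sum of $(f(G)-f(G'))^2$ over the unordered pairs of graphs
with $m$ edges and $|G\triangle G'|=2$. Then
\[Q(f)=m(N-m+1)\|f\|^2-\|Df\|^2\le2m(m-\EE d)\|f\|^2.\]

We apply the logarithmic Sobolev inequality of Lee and Yau \cite{LY}
for the Bernoulli--Laplace model.
For the uniform probability measure $\mu$ on the $m$-subsets of an $N$-set,
with $N/3\le m\le2N/3$, it states that
\[\int f^2\log\frac{f^2}{\int f^2\,d\mu}\,d\mu\le\frac CN\binom Nm^{-1}Q(f),\]
where $C$ is an absolute constant.
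Proposition \ref{prop:size} shows that $m-N/2=O(\sqrt N)$.
So the inequality applies, and also $\binom Nm\ge2^{N-O(\log n)}$.
By Jensen's inequality, the left side is at least $\log(1/\mu(\tA))\int f^2\,d\mu$.
It follows that $\log(1/\mu(\tA))\le2C(m-\EE d)$, and hence
\begin{equation}\label{eq:LSI}
\rho=O(n\,\EE s+\EE b+\log n).
\end{equation}

\emph{Combining the bounds.}
Lemma \ref{lem:count}(i) and \eqref{eq:rho} give $\PP(s\ge12\rho/n+12)\le2^{-n}$.
By Proposition \ref{prop:good},
\[\EE(s\,\mathbf 1_{\mathrm{bad}})
\le(12\rho/n+12)\,\PP(G\text{ is bad})+n2^{-n}=o(\rho/n+1).\]
With \eqref{eq:s} and \eqref{eq:LSI}, this yields $\rho\le o(\rho+n)+O(\EE b)$, that is,
\begin{equation}\label{eq:b}
\rho\le o(n)+O(\EE b).
\end{equation}
Since $b\le C_0n$, we first obtain $\rho=O(n)$.
For each fixed $\varepsilon>0$, (P3) and \eqref{eq:rho} then give
\[\PP(b\ge\varepsilon n)\le n!\,2^{\rho-c_\varepsilon n^2}=o(1).\]
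Thus $\EE b=o(n)$, and \eqref{eq:b} gives $\rho=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each graph in $\tA$ has $m$ subgraphs with $m-1$ edges,
and each of these lies in at most $N-m+1$ members of $\tA$.
By (P2), at most $2^{N-cn}$ of these subgraphs are outside $\cP_n$.
Since $m\ge N/2+1$, we have
\[|\Gamma||\cB|\ge|\tB|\ge\Bigl(1+\frac2N\Bigr)|\tA|-2^{N-cn}.\]
A class with $s(G)=0$ contains exactly $|\Gamma|$ graphs,
so Lemma \ref{lem:count}(i) with $j=1$ gives
\[|\Gamma||\cA|\le|\tA|+2^{N-n/12}.\]
By Proposition \ref{prop:rho},
\[|\Gamma|\bigl(|\cB|-|\cA|\bigr)
\ge2^N\Bigl(\frac2N\,2^{-o(n)}-2^{-cn}-2^{-n/12}\Bigr)>0\]
for all large $n$. This contradicts $|\cB|<|\cA|$, so the downward injections exist.
\end{proof}

\begin{thebibliography}{FP}

\bibitem[AF]{AF}
N.~Alon and Z.~F\"uredi,
\emph{Spanning subgraphs of random graphs},
Graphs Combin. \textbf{8} (1992), 91--94.

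\bibitem[ER]{ER}
P.~Erd\H{o}s and A.~R\'enyi,
\emph{Asymmetric graphs},
Acta Math. Acad. Sci. Hungar. \textbf{14} (1963), 295--315.

\bibitem[FP]{FP}
P.~Frankl and J.~Pach,
\emph{On the number of sets in a null $t$-design},
European J. Combin. \textbf{4} (1983), 21--23.

\bibitem[H]{H}
S.~Hart,
\emph{A note on the edges of the $n$-cube},
Discrete Math. \textbf{14} (1976), 157--163.

\bibitem[HS]{HS}
A.~Hajnal and E.~Szemer\'edi,
\emph{Proof of a conjecture of P.~Erd\H{o}s},
in Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

\bibitem[LY]{LY}
T.-Y.~Lee and H.-T.~Yau,
\emph{Logarithmic Sobolev inequality for some models of random walks},
Ann. Probab. \textbf{26} (1998), 1855--1873.

\bibitem[PR]{PR}
M.~Pouzet and I.~G.~Rosenberg,
\emph{Sperner properties for groups and relations},
European J. Combin. \textbf{7} (1986), 349--370.

\bibitem[S]{S}
R.~P.~Stanley,
\emph{Quotients of Peck posets},
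Order \textbf{1} (1984), 29--34.

\bibitem[ST]{ST}
S.~G.~Z.~Smith and I.~Tomon,
\emph{The poset on connected graphs is Sperner},
J. Combin. Theory Ser. A \textbf{150} (2017), 162--181.

\end{thebibliography}

\end{document}
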